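\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Fluctuation moments and quantum isomorphism]{Fluctuation moments of Wigner-type matrices and quantum isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of a Wigner-type matrix can be recovered from its fluctuation moments of all orders. The entries are independent and rotation invariant, and their laws form a block profile. We prove that the fluctuation moments exist and are weighted counts of planar graphs. We then prove that two profiles have the same fluctuation moments if and only if they are quantum isomorphic. This holds for the joint moments of independent copies, and for the eigenvalues of the principal submatrices of one matrix. It also holds for the eigenvalues of a single matrix whose entries are rescaled by a fixed generic function, which can be arbitrarily close to $1$. Without any rescaling, we show that it is undecidable whether two Gaussian block matrices have the same eigenvalue fluctuation moments.
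\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The semicircle law forgets everything about the entries of a Wigner matrix except their variance. The fluctuations around it forget less. Khorunzhy, Khoruzhenko and Pastur \cite{KKP} found the fourth moment of the entries in the covariance of two traces. Mingo and Munoz George \cite{MM1,MM2} showed that the large $N$ limits of the higher cumulants of traces contain every moment of the entries. Their entries are identically distributed. When the law of an entry depends on its position there is much more to recover, since one must find which laws occur and how they are arranged. In this paper we study this inverse problem for block arrangements. We find that the joint fluctuation moments determine the arrangement up to a \emph{quantum permutation} of the blocks, and that they determine nothing more.

Fluctuation moments of all orders are the basic data of higher order freeness \cite{CMSS}. They are equivalent to the higher order free cumulants, and the functional relations between the two were found in \cite{BCGLS}. For identically distributed $R$-diagonal entries they were computed in \cite{MM2}. A related formal expansion in planar maps appears in \cite{BH}.

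For matrices with a variance profile, called Wigner-type in \cite{AEK}, the first two orders are well understood. The first order is described by freeness with amalgamation \cite{Sh}, or by homomorphism densities of trees \cite{Zh}. For the second order see \cite{AZ,ZZ}. Second order results for several Wigner matrices and for principal submatrices are in \cite{MMPS} and \cite{Bo}.

Quantum isomorphism comes from a different subject. Quantum permutations were introduced by Wang \cite{Wa}, and quantum isomorphism of graphs was introduced in \cite{AMR} in the study of non-local games. Man\v{c}inska and Roberson \cite{MR} proved that two graphs are quantum isomorphic exactly when they receive the same number of homomorphisms from every planar graph. Cai and Young \cite{CY} extended this to weighted structures. We use their theorems as stated in Section \ref{sec:prelim}. Our task is to show that the fluctuations of a random matrix see only planar graphs, and that they see each planar graph separately.

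\begin{definition}\label{def:profile}
A \emph{profile} is a triple $\bP=(A,w,\nu)$ where
\begin{itemize}
\item[$\diamond$] $A$ is a finite set, whose elements are called \emph{types};
\item[$\diamond$] $(w_a)_{a\in A}$ are positive weights with sum $1$;
\item[$\diamond$] $\nu_{ab}=\nu_{ba}$, for $a,b\in A$, are rotation invariant probability laws on $\mathbb C$ with finite moments of all orders.
\end{itemize}
Laws with the same moments are regarded as equal. For $x$ of law $\nu_{ab}$ we put
\[
\beta_{2n}(a,b)=k_{2n}(x,\bar x,\dots,x,\bar x),
\]
where $k_r$ denotes the $r$-th classical cumulant.
\end{definition}

\begin{definition}\label{def:matrix}
Fix a sequence of types $a_1,a_2,\dots$ in which each $a\in A$ has asymptotic frequency $w_a$. A \emph{Wigner-type matrix with profile $\bP$} is a self-adjoint matrix $X=N^{-1/2}(x_{ij})_{i,j\le N}$ such that
\begin{itemize}
\item[$\diamond$] the variables $x_{ij}$, $i\le j$, are independent;
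\item[$\diamond$] $x_{ij}$ has law $\nu_{a_ia_j}$ for $i<j$;
\item[$\diamond$] $x_{ii}$ is a centred real Gaussian of variance $\beta_2(a_i,a_i)$.
\end{itemize}
\end{definition}

At the level of moments, the case of one type is the model of \cite{MM2}. If two types $a,b$ satisfy $\nu_{az}=\nu_{bz}$ for all $z\in A$, we may merge them without changing $X$. We call $\bP$ \emph{reduced} if no two distinct types can be merged.

For traces $T_1,\dots,T_r$, the \emph{fluctuation moment of order $r$} is
\begin{equation}\label{eq:alpha}
\alpha(T_1,\dots,T_r)=\lim_{N\to\infty}N^{r-2}k_r(T_1,\dots,T_r).
\end{equation}
We write $\alpha_{m_1,\dots,m_r}$ when $T_j=\Tr(X^{m_j})$. We consider three families of traces. None of them requires knowing the type of any index.

\begin{notation}\label{not:families}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \emph{Independent copies.} Let $X^{(1)},X^{(2)},\dots$ be independent copies of $X$. The traces are $\Tr(X^{(l_1)}\cdots X^{(l_m)})$.
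\item \emph{Principal submatrices.} For a finite union of intervals $J\subset[0,1]$, let $X[J]$ be the principal submatrix on $\{i:i/N\in J\}$. The traces are $\Tr(X[J]^m)$.
\item \emph{One spectrum.} A \emph{mask} is a positive, symmetric, continuous function $\theta$ on $[0,1]^2$. Let $X_\theta$ have entries $\theta(i/N,j/N)^{1/2}X_{ij}$. The traces are $\Tr(X_\theta^m)$, for one fixed $\theta$.
\end{enumerate}
\end{notation}

Multigraphs may have loops. If each edge $e$ of a multigraph $\Gamma$ carries a real symmetric $A\times A$ matrix $f_e$, we put
\begin{equation}\label{eq:density}
t(\Gamma;(f_e))=\sum_{\varphi:V(\Gamma)\to A}\ \prod_{v\in V(\Gamma)}w_{\varphi(v)}\prod_{e=uv}f_e(\varphi(u),\varphi(v)).
\end{equation}

\begin{theorem}\label{thm:exist}
In each of the three families the limits \eqref{eq:alpha} exist. Each limit is a finite linear combination of numbers $t(\Gamma;(\beta_{2n_e}))$ with $\Gamma$ planar, and the coefficients do not depend on the profile.
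\end{theorem}

The explicit formula is Equation \eqref{eq:formula}. Our main result concerns its inversion.

\begin{definition}\label{def:qi}
Profiles $\bP=(A,w,\nu)$ and $\bP'=(A',w',\nu')$ are \emph{quantum isomorphic} if some non-zero unital $C^*$-algebra contains projections $u_{aa'}$, $a\in A$, $a'\in A'$, such that
\begin{itemize}
\item[$\diamond$] every row and every column of $(u_{aa'})$ has sum $1$;
\item[$\diamond$] $u_{aa'}=0$ whenever $w_a\ne w'_{a'}$;
\item[$\diamond$] $u_{aa'}u_{bb'}=0$ whenever $\nu_{ab}\neq\nu'_{a'b'}$.
\end{itemize}
If the algebra is $\mathbb C$, this says that the profiles differ by a relabelling of the types. We then call them \emph{isomorphic}.
\end{definition}

Generic masks are defined in Section \ref{sec:masks}. They form a dense $G_\delta$ set of masks for the uniform norm, and this set does not depend on any profile.

\begin{theorem}\label{thm:main}
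Fix a generic mask $\theta$. For any two reduced profiles $\bP$ and $\bP'$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The joint fluctuation moments of independent copies agree in all orders.
\item The joint fluctuation moments of the eigenvalues of the principal submatrices agree in all orders.
\item The fluctuation moments of the eigenvalues of the single matrices $X_\theta$ and $X'_\theta$ agree in all orders.
\item $\bP$ and $\bP'$ are quantum isomorphic.
\end{enumerate}
\end{theorem}

By the moment-cumulant relations of \cite{CMSS}, condition (i) says equivalently that the two families of copies have the same higher order free cumulants.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\bP$ be reduced, and suppose that the pairs $\big(w_a,\sum_bw_b\beta_2(a,b)\big)$, $a\in A$, are distinct. Then each of the collections of moments in \textup{(i)}--\textup{(iii)} determines $\bP$ up to isomorphism among all reduced profiles.
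\item Fix any two different laws. When $p$ is a large power of $2$, there are exponentially many (in $p$) pairwise non-isomorphic reduced profiles with $p$ types, using only these two laws, which share all their fluctuation moments in all three families.
\end{enumerate}
\end{corollary}

The constant mask is not generic, and we do not know whether the numbers $\alpha_{m_1,\dots,m_r}$ alone always determine the quantum isomorphism class. Our last result shows that comparing these numbers is already impossible for an algorithm. Let $\cG_p$ be the finite set of profiles with types $1,\dots,p$, equal weights, and complex Gaussian laws of variance $1$ or $2$.

\begin{theorem}\label{thm:undecidable}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item No algorithm decides, given $p$ and two profiles in $\cG_p$, whether $\alpha_{m_1,\dots,m_r}=\alpha'_{m_1,\dots,m_r}$ for all $r$ and all $m_1,\dots,m_r$.
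\item Let $R(p)$ be the least $R$ such that, for profiles in $\cG_p$, these equalities for $r\le R$ imply them for all $r$. Then $R(p)$ is not bounded by any computable function of $p$.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:graphs} we prove that the leading diagrams are planar, and we construct test graphs which detect quantum isomorphism. Section \ref{sec:expansion} contains the expansion of the cumulants and the proof of Theorem \ref{thm:exist}. In Section \ref{sec:recover} we isolate the test graphs from each family of traces and prove the remaining results. For a single spectrum this isolation is indirect: equality of the moments would impose quadratically many relations on the mask, and the two profiles have only linearly many parameters with which to satisfy them.

\section{Cumulants and quantum permutations}\label{sec:prelim}

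\subsection{Cumulants of products}
Let $y_1,\dots,y_m$ be random variables and let $\gamma$ be a partition of $\{1,\dots,m\}$ with blocks $C_1,\dots,C_r$. The formula of Leonov and Shiryaev \cite{LS} states that
\begin{equation}\label{eq:LS}
k_r\Big(\prod_{i\in C_1}y_i,\dots,\prod_{i\in C_r}y_i\Big)
=\sum_{\tau\vee\gamma=1_m}\ \prod_{B\in\tau}k_{|B|}(y_i:i\in B).
\end{equation}
The condition on the partition $\tau$ means that its blocks connect $C_1,\dots,C_r$.

If $x$ is rotation invariant, a cumulant in $x$ and $\bar x$ vanishes unless the two occur equally often. For $x$ of law $\nu_{ab}$ we put
\[
c_q(a,b)=k_q(|x|^2,\dots,|x|^2),\qquad q\geq1 .
\]
The sequence $(c_q(a,b))_{q\ge1}$ determines the moments of $\nu_{ab}$. Applying \eqref{eq:LS} to $q$ pairs $(x,\bar x)$ gives
\begin{equation}\label{eq:cq}
c_q(a,b)=\sum_\tau\prod_{B\in\tau}\beta_{|B|}(a,b).
\end{equation}
Here $\tau$ runs over the partitions which connect the $q$ pairs and in which every block contains $x$ and $\bar x$ equally often.

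\subsection{Planar partition functions}
A \emph{quantum permutation matrix} is a square matrix of projections, in a non-zero unital $C^*$-algebra, whose rows and columns have sum $1$. Distinct entries of one row, or of one column, are then orthogonal. We write $z(\Gamma;(f_e))$ for the sum \eqref{eq:density} with the factors $w_{\varphi(v)}$ omitted.

\begin{theorem}[{Cai and Young \cite[Theorem 1]{CY}}]\label{thm:CY}
Let $|A|=|A'|$. Let $f_1,\dots,f_s$ and $f_1',\dots,f_s'$ be real symmetric matrices indexed by $A$ and by $A'$. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $z(\Gamma;(f_{i_e}))=z(\Gamma;(f'_{i_e}))$ for every planar multigraph $\Gamma$ and every choice of indices $i_e$.
\item There is a quantum permutation matrix $(u_{aa'})$ such that
\[
\sum_{a',b'}f'_i(a',b')\,u_{aa'}u_{bb'}=f_i(a,b)\,1\qquad\text{for all }a,b,i.
\]
\end{enumerate}
\end{theorem}

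The equations in (2) are equivalent to
\begin{equation}\label{eq:orth}
u_{aa'}u_{bb'}=0\quad\text{whenever}\quad f_i(a,b)\ne f'_i(a',b')\text{ for some }i.
\end{equation}
To get \eqref{eq:orth}, multiply by $u_{aa'}$ on the left and by $u_{bb'}$ on the right. For the converse use $\sum_{a',b'}u_{aa'}u_{bb'}=1$.

We write $\hom(F,G)$ for the number of maps $V(F)\to V(G)$ that send every edge to an edge. The next result combines the main theorem of \cite{MR} with the undecidability of quantum isomorphism \cite{AMR}, which rests on the work of Slofstra \cite{Sl}.

\begin{theorem}[Man\v{c}inska and Roberson \cite{MR}]\label{thm:MR}
No algorithm decides, given finite simple graphs $G$ and $H$, whether $\hom(F,G)=\hom(F,H)$ for every planar graph $F$.
\end{theorem}

\section{Graph theory}\label{sec:graphs}

\subsection{Gluings of polygons}
Fix $r$ oriented polygons with $m$ sides in total. A polygon may have just one or two sides. Every side has an initial and a terminal corner, and carries a \emph{letter}.

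\begin{definition}\label{def:gluing}
A \emph{gluing} $g$ is a partition of the sides into blocks, together with an unordered splitting of each block into two halves of equal size. The sides of a block must carry the same letter.

We identify the sides of each block to a single edge. Sides in the same half are identified preserving direction, and sides in opposite halves are identified reversing direction. The resulting multigraph $\Gamma_g$ is the \emph{skeleton} of $g$. Its vertices are classes of corners. An edge $e$ coming from a block of size $2n$ has \emph{thickness} $n_e=n$, and it is \emph{thick} if $n\ge2$.

The gluing is \emph{connected} if its blocks connect all the polygons. It is \emph{admissible} if it is connected and no thick edge is a loop. It is \emph{tight} if it is admissible and has $m/2+2-r$ vertices.
\end{definition}

When all blocks are pairs, the next lemma is the classical genus count \cite{tH}. In general its inequality is a form of the bound proved in \cite[Section 4]{MM2}. We give a short proof because we also need the planarity.

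\begin{lemma}\label{lem:planar}
An admissible gluing has at most $m/2+2-r$ vertices. The skeleton of a tight gluing is planar.
\end{lemma}

\begin{proof}
In each block choose a bijection between the two halves, and glue the polygons along these pairs only. We obtain $s$ connected closed oriented surfaces, of total genus $h$, carrying graphs $\Gamma_1,\dots,\Gamma_s$. By Euler's formula these graphs have $m/2-r+2s-2h$ vertices in total. The skeleton $\Gamma_g$ is obtained from them by identifying the edges that come from a common block.

Since $g$ is connected, we may number the graphs so that each $\Gamma_j$ with $j\ge2$ has an edge $e_j$ in the same block as an edge $e_j'$ of an earlier graph. Perform only the identifications of $e_j$ with $e_j'$, for $j=2,\dots,s$ in turn, and call the result $\Gamma^0$. The common image of $e_j$ and $e_j'$ in $\Gamma_g$ is thick, so it is not a loop. Hence neither edge is a loop at any stage, and each step removes exactly two vertices. Thus $\Gamma^0$ has $m/2+2-r-2h$ vertices. The bound follows because $\Gamma_g$ is a quotient of $\Gamma^0$.

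If $g$ is tight, then $h=0$ and the remaining identifications merge no vertices. Each $\Gamma_j$ is then planar. Two disjoint planar graphs glued along one edge form a planar graph, so $\Gamma^0$ is planar. Finally, $\Gamma_g$ is obtained from $\Gamma^0$ by merging parallel edges.
\end{proof}

\subsection{Test graphs}

\begin{definition}\label{def:test}
A \emph{test graph} is a connected simple plane graph $G$ with at least one edge, in which each edge $e$ has an integer label $q_e\ge1$. Its \emph{total label} is $\ell(G)=\sum_eq_e$. We put
\[
t_{\bP}(G)=t(G;(c_{q_e})),
\]
and we use the same notation for any graph with labelled edges.

Take a connected loopless plane multigraph with at least one edge, with its edges labelled. Replace each edge by three parallel paths of length three, and give their nine edges the label of the old edge. A test graph obtained in this way is called \emph{bundled}.
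\end{definition}

The proof of the following proposition uses interpolation by parallel and series composition, a standard device in the theory of graph homomorphisms \cite{DG,Lo}.

\begin{proposition}\label{prop:test}
For reduced profiles $\bP$ and $\bP'$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $t_{\bP}(G)=t_{\bP'}(G)$ for every bundled graph $G$.
\item $\bP$ and $\bP'$ are quantum isomorphic.
\item $t(\Gamma;(h_e\circ\nu))=t(\Gamma;(h_e\circ\nu'))$ for every planar multigraph $\Gamma$ and all real functions $h_e$ on the set of laws.
\end{enumerate}
Here, and below, densities of primed matrices are taken with the weights $w'$.
\end{proposition}

\begin{proof}
Let $W=\mathrm{diag}(w_a)$. For each law $\mu$ that occurs in $\bP$ or $\bP'$, let $E_\mu$ be the indicator matrix of $\{(a,b):\nu_{ab}=\mu\}$. Define $W'$ and $E'_\mu$ in the same way. For the matrices $W,E_\mu$ and $W',E'_\mu$, the relations \eqref{eq:orth} are equivalent to those of Definition \ref{def:qi}.

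Assume (b). Summing all the $u_{aa'}$ gives $|A|=|A'|$. A vertex weight can be written as a loop carrying $W$, and $h_e\circ\nu=\sum_\mu h_e(\mu)E_\mu$. So (c) follows from Theorem \ref{thm:CY}. Clearly (c) implies (a).

Now assume (a). Consider pairs $(f,f')$ of real symmetric matrices indexed by $A$ and $A'$. Call a set of pairs \emph{matched} if
\begin{equation}\label{eq:matched}
t(\Gamma;(f_e))=t(\Gamma;(f'_e))
\end{equation}
for every loopless planar multigraph $\Gamma$ and every choice of pairs $(f_e,f'_e)$ from the set. A matched set stays matched if we adjoin any of the following:
\begin{itemize}
\item[$\diamond$] a linear combination of its pairs, by multilinearity;
\item[$\diamond$] the pair of all-ones matrices, by deleting edges;
\item[$\diamond$] the entrywise product of two of its pairs, by doubling edges;
\item[$\diamond$] the pair $\big(f(Wf)^j,f'(W'f')^j\big)$ for one of its pairs $(f,f')$, by subdividing edges.
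\end{itemize}

Put $B_q=c_qWc_qWc_q$, the matrix of a path of length three with label $q$. Densities are multiplicative over connected components. Hence (a) says that the entrywise cubes of the pairs $(B_q,B_q')$, $q\geq1$, form a matched set. Let $\cS$ be the closure of this set under the four operations. It is matched.

The matrices have finitely many entries. So, by polynomial interpolation, $\cS$ is closed under applying any real function entrywise to finitely many of its pairs. Taking cube roots gives $(B_q,B_q')\in\cS$.

Let $\hat c_q=W^{1/2}c_qW^{1/2}$. This matrix is real symmetric, and
\[
B_q(WB_q)^{j-1}=W^{-1/2}\,\hat c_q^{\,3j}\,W^{-1/2},\qquad j\ge1 .
\]
Choose a polynomial without constant term which sends $\lambda^3$ to $\lambda$ for every eigenvalue $\lambda$ of $\hat c_q$ or $\hat c'_q$. It shows that $(c_q,c_q')\in\cS$. Finitely many of the $c_q$ separate the laws that occur, so $(E_\mu,E'_\mu)\in\cS$ for all $\mu$.

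The $(a,b)$ entry of $\sum_\mu E_\mu WE_\mu$ is the total weight of the types $z$ with $\nu_{az}=\nu_{bz}$. Since $\bP$ is reduced, it equals $1$ exactly when $a=b$. The same holds for $\bP'$. Thus $\cS$ contains the pair of identity matrices. It then contains $(W,W')$, since $W=IWI$. Inverting the non-zero entries, we see that it contains $(W^{-1},W'^{-1})$.

A loop carrying $f$ can be replaced by two parallel edges to a new vertex, carrying $f$ and $W^{-1}$. So \eqref{eq:matched} holds for pairs in $\cS$ even when $\Gamma$ has loops. Adding a loop carrying $W^{-1}$ at each vertex turns $t$ into $z$. The graph with one vertex now gives $|A|=|A'|$, and condition (1) of Theorem \ref{thm:CY} holds for the matrices $W,E_\mu$. This proves (b).
\end{proof}

We shall need to know that, once one test graph separates two profiles, many do.

\begin{lemma}\label{lem:many}
Let $\bP$ and $\bP'$ be reduced and not quantum isomorphic. There is $\delta>0$ with the following property. For all large $n$, at least $\delta n^2$ pairs $(v,\ell)$ with $\ell\le n$ have the form $(|V(G)|,\ell(G))$ for a test graph $G$ with $t_{\bP}(G)\ne t_{\bP'}(G)$.
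\end{lemma}

\begin{proof}
By Proposition \ref{prop:test}, some bundled graph $G$ separates the profiles. Choose two of the three paths in one bundle, and let $q$ be their label. For $i\ge1$ and $j\ge3$, replace the first path by $i$ parallel paths of length three and the second by a path of length $j$. Give all new edges the label $q$. We obtain a test graph $G_{ij}$, with $G_{13}=G$. For a matrix $Q$ that does not depend on $i$ or $j$,
\[
t_{\bP}(G_{ij})=\sum_{a,b}Q(a,b)\,B_q(a,b)^i\,\big(W^{-1/2}\hat c_q^{\,j}W^{-1/2}\big)(a,b).
\]
Diagonalizing $\hat c_q$ and $\hat c_q'$, we find
\[
t_{\bP}(G_{ij})-t_{\bP'}(G_{ij})=\sum_{\xi,\lambda\in\Lambda}\kappa_{\xi\lambda}\,\xi^i\lambda^j
\]
for a finite set $\Lambda$ of non-zero real numbers. The coefficients are not all zero, since the value at $(1,3)$ is not zero. By the Vandermonde determinant, applied in each variable, this function cannot vanish on a whole $|\Lambda|\times|\Lambda|$ square of consecutive pairs $(i,j)$.

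Up to additive constants, $G_{ij}$ has $2i+j$ vertices and total label $q(3i+j)$. These two numbers determine $(i,j)$. For large $n$ the total label is at most $n$ whenever $i,j\le n/(5q)$. This range contains at least $\delta n^2$ disjoint squares, for some $\delta>0$.
\end{proof}

\subsection{Generic masks}\label{sec:masks}
For a multigraph $M$ and a continuous symmetric function $\theta$ on $[0,1]^2$, put
\[
I(M,\theta)=\int_{[0,1]^{V(M)}}\prod_{e=uv}\theta(y_u,y_v)\,dy .
\]

\begin{definition}\label{def:generic}
A mask $\theta$ is \emph{generic} if the numbers $I(M,\theta)$ are algebraically independent over $\mathbb Q$, as $M$ runs over the isomorphism classes of connected multigraphs with at least one edge.
\end{definition}

The next lemma rests on the familiar linear independence of homomorphism densities; see \cite{Lo}.

\begin{lemma}\label{lem:generic}
The generic masks form a dense $G_\delta$ subset of the set of masks.
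\end{lemma}

\begin{proof}
The function $I(\cdot,\theta)$ is multiplicative over components. So a non-constant rational polynomial in the numbers of Definition \ref{def:generic} has the form
\[
\Phi(\theta)=b_0+\sum_Mb_MI(M,\theta).
\]
The sum runs over a non-empty finite set of non-isomorphic multigraphs, with at least one edge and no isolated vertices, and every $b_M$ is non-zero.

We claim that $\Phi$ is not identically zero on the Banach space of continuous symmetric functions. Suppose it is. Let $M_0$ be a multigraph of the sum with the largest number of vertices, and call these vertices $1,\dots,v$. Given a real symmetric $v\times v$ matrix $S$, take $\theta(x,y)=\sum_{i,j}S_{ij}h_i(x)h_j(y)$. Let the continuous functions $h_i$ converge boundedly, almost everywhere, to the indicators of the intervals $((i-1)/v,i/v]$. In the limit,
\[
b_0+\sum_Mb_M\,v^{-|V(M)|}\sum_{\varphi:V(M)\to\{1,\dots,v\}}\ \prod_{e=xy}S_{\varphi(x)\varphi(y)}=0 .
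\]
Consider the monomial in the entries of $S$ given by the edges of $M_0$. A map $\varphi$ which produces it is onto. By the choice of $M_0$ it is a bijection, and so it is an isomorphism from $M$ to $M_0$. The coefficient of this monomial is therefore a positive multiple of $b_{M_0}$, which is a contradiction.

The function $\Phi$ is continuous, and is a polynomial on every line. Its zero set is thus closed with empty interior. There are countably many such $\Phi$, and the masks form an open set, so Baire's theorem applies.
\end{proof}

\section{Asymptotic expansion of the cumulants}\label{sec:expansion}

Let $D_J$ be the diagonal projection onto the indices $i$ with $i/N\in J$. Every trace of Notation \ref{not:families} has the form
\begin{equation}\label{eq:trace}
T=\Tr\big(D_{J_1}X_\theta^{(l_1)}D_{J_2}X_\theta^{(l_2)}\cdots D_{J_s}X_\theta^{(l_s)}\big),\qquad s\ge1 .
\end{equation}
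We draw $T$ as an oriented polygon whose corners carry $J_1,\dots,J_s$ and whose sides carry the letters $l_1,\dots,l_s$. For a vertex $v$ of a gluing $g$, let $J_v$ be the intersection of the sets carried by its corners. We abbreviate
\[
t_{\bP}(g)=t(\Gamma_g;(\beta_{2n_e})).
\]

\begin{proposition}\label{prop:formula}
For traces $T_1,\dots,T_r$ of the form \eqref{eq:trace} with a common mask $\theta$,
\begin{equation}\label{eq:formula}
\alpha(T_1,\dots,T_r)=\sum_{g\text{ \rm tight}}t_{\bP}(g)\int_{\prod_vJ_v}\ \prod_{e=uv}\theta(y_u,y_v)^{n_e}\,dy .
\end{equation}
\end{proposition}

\begin{proof}
Expand the traces as sums over indices at the corners, and apply \eqref{eq:LS}. We obtain a sum over the partitions of the sides that connect the polygons. Consider the cumulant of the entries in one block. It vanishes unless the block has even size and a single letter. For a block of size two it is
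\[
\E(x_{ij}x_{i'j'})=\delta_{ij'}\delta_{ji'}\,\beta_2(a_i,a_j),
\]
and this includes the diagonal case. For a block of size $2n\ge4$ it vanishes unless the block consists of $n$ copies of $x_{ij}$ and $n$ copies of $x_{ji}$ for some $i\ne j$. In that case it equals $\beta_{2n}(a_i,a_j)$, and the indices determine the unordered splitting of the block into halves. Therefore
\begin{multline}\label{eq:exact}
k_r(T_1,\dots,T_r)\\
=N^{-m/2}\sum_{g\text{ connected}}\ \sum_{i}\ \prod_{e=uv}\beta_{2n_e}(a_{i(u)},a_{i(v)})\,
\theta\Big(\frac{i(u)}N,\frac{i(v)}N\Big)^{n_e}.
\end{multline}
The inner sum is over the maps $i:V(\Gamma_g)\to\{1,\dots,N\}$ such that $i(v)/N\in J_v$ for all $v$, and $i(u)\ne i(v)$ for every thick edge $uv$.

If $g$ is not admissible, the inner sum is empty. If it is admissible, dropping the conditions $i(u)\ne i(v)$ changes the sum by $O(N^{|V(\Gamma_g)|-1})$. The empirical measure of the points $(j/N,a_j)$, $j\le N$, converges weakly to the product of Lebesgue measure and $w$. Hence the inner sum, divided by $N^{|V(\Gamma_g)|}$, converges to $t_{\bP}(g)$ times the integral in \eqref{eq:formula}. After multiplication by $N^{r-2}$, Lemma \ref{lem:planar} shows that only the tight gluings survive.
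\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Combine Proposition \ref{prop:formula} with the planarity in Lemma \ref{lem:planar}.
\end{proof}

We next evaluate the part of \eqref{eq:formula} in which the vertices are prescribed.

\begin{notation}\label{not:Z}
Let $V$ be a set with $m/2+2-r$ elements. A \emph{colouring} is a map $\chi$ from the corners onto $V$. A side \emph{lies over} the unordered pair formed by the colours of its two ends. We put
\[
Z_{\bP}(\chi)=\sum_g t_{\bP}(g),
\]
where $g$ runs over the tight gluings whose vertices are the fibres of $\chi$. We call $\chi$ \emph{realizable} if there is such a gluing. This notion does not depend on the profile.
\end{notation}

From now on the polygons are divided into \emph{faces} and \emph{digons}. There is at least one face, and each digon has two sides. The two sides of a digon lie over the same pair, in opposite directions.

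\begin{lemma}\label{lem:local}
Let $\chi$ be a colouring and let $H$ be a simple graph on $V$ with labels $q_e\ge1$. Suppose that every side lies over an edge of $H$. Suppose also that the sides over each edge $e$ carry a common letter, and consist of exactly two sides of faces and the sides of $q_e-1$ digons. Then
\[
Z_{\bP}(\chi)=\varepsilon(\chi)\,t_{\bP}(H).
\]
Here $\varepsilon(\chi)=1$ if the two face sides over each edge have opposite directions and these pairs of sides connect all the faces. Otherwise $\varepsilon(\chi)=0$.
\end{lemma}

\begin{proof}
Consider the gluings for which $\chi$ is constant on each vertex. Such a gluing amounts to a partition $\tau_e$ of the sides over each edge $e$, in which every block has equally many sides in the two directions. These partitions exist only if the two face sides over each edge have opposite directions, which we now assume. The gluing has no loops and has at least $|V|$ vertices. If it is connected, Lemma \ref{lem:planar} shows that it is tight and that its vertices are the fibres of $\chi$. So $Z_{\bP}(\chi)$ is the sum over the connected choices of $(\tau_e)$.

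Group the $2q_e$ sides over $e$ into $q_e$ pairs, namely the digons and the pair of face sides. If $\tau_e$ does not connect these pairs, some digons are cut off from all the faces, and the gluing is not connected.

Suppose that $\tau_e$ connects these pairs. Consider the sides that can be reached from one face side over $e$ by passing through blocks and digons. Their number is even, and the digons contribute an even number of them. So they include the other face side, and then they include all the sides over $e$.

It follows that the gluing is connected exactly when each $\tau_e$ connects its $q_e$ pairs and the pairs of face sides connect the faces. Fix the types of the vertices. The sum over $\tau_e$ equals $c_{q_e}$ by \eqref{eq:cq}, and the lemma follows.
\end{proof}

\section{Characterization of the profile}\label{sec:recover}

Condition (iv) of Theorem \ref{thm:main} implies (i), (ii) and (iii), by Theorem \ref{thm:exist} and Proposition \ref{prop:test}(c). We prove the three converses in turn, using the following construction.

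\begin{notation}\label{not:system}
Let $G$ be a test graph with vertex set $V$, edge set $E$, and $F$ faces. The \emph{polygons of $G$} are as follows. For each face of $G$ there is one face polygon, with as many sides as the boundary walk of that face. In addition there are $d=\ell(G)-|E|$ digons. The faces have $2|E|$ sides in total. We have $m=2\ell(G)$ and $r=F+d$, so Euler's formula gives
\[
m/2+2-r=|V| .
\]
A \emph{standard colouring} follows the coherently oriented boundary walks on the faces, and places $q_e-1$ digons over each edge $e$. It has $\varepsilon(\chi)=1$, because the dual of $G$ is connected.
\end{notation}

\subsection{Independent copies}

\begin{proof}[Proof that \textup{(i)} implies \textup{(iv)}]
Let $G$ be a test graph, and take one independent copy $X^{(e)}$ for each edge $e$. For each face take the trace of the product of the $X^{(e)}$ along its boundary walk. For each $e$ take $\Tr((X^{(e)})^2)$, repeated $q_e-1$ times. We claim that the fluctuation moment of these traces is $2^d\,t_{\bP}(G)$.

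Let $g$ be a tight gluing. Divide the sides with letter $e$ into classes by passing through blocks and digons. Every class contains a face side, since $g$ is connected. By parity it contains both face sides, so there is only one class. Hence all the sides with letter $e$ have the same unordered pair of end vertices in $\Gamma_g$.

If these two vertices are distinct, every block and every digon has equally many sides in each direction, so the two face sides have opposite directions. Thus, whether or not the vertices are distinct, the initial corner of each of the two face sides is identified with the terminal corner of the other. These identifications alone divide the corners of the faces into the vertices of $G$. Moreover, every corner of a digon is identified with a corner of a face.

Since $g$ has $|V|$ vertices, its vertices are the fibres of a standard colouring in which the digons with letter $e$ lie over $e$. There are $2^d$ such colourings, as each digon can be placed in two ways, and they have distinct partitions into fibres. The claim follows from \eqref{eq:formula} and Lemma \ref{lem:local}. So (i) gives $t_{\bP}(G)=t_{\bP'}(G)$ for all test graphs, and Proposition \ref{prop:test} gives (iv).
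\end{proof}

\subsection{Principal submatrices}
A principal submatrix restricts the colours on a polygon, but it does not prescribe their order. Bundled graphs are chosen so that this loss does no harm.

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iv)}]
Let $G$ be a bundled graph. Each bundle encloses two faces of length six, which we call its \emph{hexagons}. Choose disjoint intervals $J_v$, $v\in V$, of positive length, and put $J_U=\bigcup_{v\in U}J_v$ for $U\subset V$. Define
\[
T^\circ(U)=\sum_{U'\subset U}(-1)^{|U\setminus U'|}\,\Tr\big(X[J_{U'}]^{|U|}\big).
\]
By inclusion and exclusion, $T^\circ(U)$ is the sum of $\Tr(D_{J_{v_1}}X\cdots D_{J_{v_s}}X)$ over all orderings $(v_1,\dots,v_s)$ of $U$. Write $V(f)$ for the set of vertices on a face $f$. We take the following variables:
\begin{itemize}
\item[$\diamond$] $T^\circ(V(f))$ for each hexagon $f$;
\item[$\diamond$] $\Tr(X[J_{V(f)}]^{m_f})$ for each other face $f$, where $m_f$ is its length;
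\item[$\diamond$] $T^\circ(\{u,v\})$, repeated $q_e-1$ times, for each edge $e=uv$.
\end{itemize}
By multilinearity, their fluctuation moment $\alpha$ is determined by the data in (ii).

Expand each variable as a sum over assignments of one colour in $V$ to each corner. Every vertex of $G$ lies on a hexagon, so every assignment uses all the colours. The intervals are disjoint and a tight gluing has $|V|$ vertices, so \eqref{eq:formula} gives
\begin{equation}\label{eq:sub}
\alpha=\prod_{v\in V}|J_v|\ \sum_\chi Z_{\bP}(\chi).
\end{equation}
In this sum, each face $f$ has its colours in $V(f)$, each hexagon uses its six colours once each, and each digon lies over its own edge.

Fix a realizable $\chi$, and let $H$ be the graph on $V$ formed by the pairs over which some face side lies. For the moment $H$ may have loops. Blocks have even size, so an even number of face sides lie over each pair. Hence $H$ has at most $|E|$ edges.

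Consider a hexagon bounded by the paths $u,v_1,v_2,u'$ and $u,v_1',v_2',u'$. Its colours form a cycle through these six vertices. This cycle uses no pair twice, so each pair it uses must also be used by another face. The bundle has three paths, so no other face contains both a vertex of $\{v_1,v_2\}$ and a vertex of $\{v_1',v_2'\}$. Thus the cycle never steps from one of these sets to the other. Removing $u$ and $u'$ from the cycle leaves at most two arcs, and these must be $\{v_1,v_2\}$ and $\{v_1',v_2'\}$. Therefore $H$ contains one of the paths
\[
u,v_1,v_2,u'\qquad\text{or}\qquad u,v_2,v_1,u' .
\]

Choose one such path in $H$ for every path of every bundle. The chosen paths have no edge in common, and they have $|E|$ edges in total. So they make up all of $H$, and exactly two face sides lie over each edge of $H$.

Every digon lies over an edge of $H$, since otherwise no gluing with these vertices would be connected. Hence a path with label at least $2$ appears in $H$ in its original order. Label each edge of $H$ by one plus the number of digons over it. Then $H$ is isomorphic to $G$ as a labelled graph, by interchanging $v_1$ and $v_2$ on some paths of label $1$.

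Lemma \ref{lem:local} now gives $Z_{\bP}(\chi)=\varepsilon(\chi)t_{\bP}(G)$. A standard colouring occurs in \eqref{eq:sub}, so $\alpha=C\,t_{\bP}(G)$ with $C>0$ independent of the profile. We conclude by Proposition \ref{prop:test}.
\end{proof}

\subsection{One spectrum}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(iv)}]
For a gluing $g$, let $M_g$ be the multigraph obtained from $\Gamma_g$ by replacing each edge $e$ by $n_e$ parallel edges. Let $\cM(v,\ell)$ be the set of isomorphism classes of connected multigraphs with $v$ vertices and $\ell$ edges.

Let $G$ be a test graph with $v$ vertices and total label $\ell$. For each polygon of $G$ take $\Tr(X_\theta^s)$, where $s$ is its number of sides. Every tight gluing of these polygons has $M_g\in\cM(v,\ell)$. So \eqref{eq:formula} and (iii) give
\begin{equation}\label{eq:relation}
\sum_{M\in\cM(v,\ell)}\Delta_M\,I(M,\theta)=0,\qquad
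\Delta_M=\sum_{\substack{g\text{ tight}\\ M_g\cong M}}\big(t_{\bP}(g)-t_{\bP'}(g)\big).
\end{equation}

\textbf{Step 1. One coefficient.} Let $M(G)$ be obtained from $G$ by replacing each edge $e$ by $q_e$ parallel edges. We claim that
\begin{equation}\label{eq:coefficient}
\Delta_{M(G)}=C\,\big(t_{\bP}(G)-t_{\bP'}(G)\big)\qquad\text{with }C>0.
\end{equation}
The multigraph $M_g$ depends only on the partition of the corners into vertices. Indeed, the multiplicity of a pair of vertices is half the number of sides with these ends. Group the tight gluings with $M_g\cong M(G)$ by this partition. Each group is described by a realizable colouring $\chi$ onto $V(G)$, for which exactly $2q_e$ sides lie over each edge $e$ of $G$ and no side lies elsewhere.

By connectedness at least one face side lies over each $e$, and by parity at least two do. There are $2|E|$ face sides in total, so exactly two lie over each edge. By Lemma \ref{lem:local}, the group contributes $\varepsilon(\chi)(t_{\bP}(G)-t_{\bP'}(G))$. A standard colouring gives a group with $\varepsilon(\chi)=1$. This proves \eqref{eq:coefficient}.

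\textbf{Step 2. Counting relations.} Let $\mathbb F_n$ be the field generated over $\mathbb Q$ by the weights of the two profiles and by their cumulants $\beta_{2j}(a,b)$ and $\beta'_{2j}(a',b')$ with $j\le n$. It has at most $C'n$ generators, where $C'$ depends only on $|A|$ and $|A'|$. If $\ell\le n$, every coefficient in \eqref{eq:relation} belongs to $\mathbb F_n$.

Suppose that (iv) fails, and let $n$ be large. By Lemma \ref{lem:many} and \eqref{eq:coefficient}, there are at least $\delta n^2$ pairs $(v,\ell)$ with $\ell\le n$ for which some relation \eqref{eq:relation} is non-trivial. For each such pair, one of the numbers $I(M,\theta)$, $M\in\cM(v,\ell)$, is an $\mathbb F_n$-linear combination of the others.

The sets $\cM(v,\ell)$ for these pairs are disjoint. Let $L$ be the total number of their elements. The corresponding $L$ numbers $I(M,\theta)$ lie in a field generated over $\mathbb Q$ by at most $L-\delta n^2+C'n$ elements. They are algebraically independent, because $\theta$ is generic. Hence $\delta n^2\le C'n$, which is false for large $n$. This completes the proof of Theorem \ref{thm:main}.
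\end{proof}

\subsection{Undecidability}
Without a mask, the contributions of different graphs to $\alpha_{m_1,\dots,m_r}$ might cancel when two profiles are compared. We prevent this by making all the differences non-negative.

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
In Theorem \ref{thm:MR} we may assume that $G$ and $H$ have the same number $n\geq1$ of vertices. Let $\times$ be the product of graphs whose adjacency matrix is the tensor product. Put
\[
K=(G\times G)\sqcup(H\times H),\qquad K'=(G\times H)\sqcup(H\times G).
\]
For every connected multigraph $F$,
\begin{equation}\label{eq:square}
\hom(F,K)-\hom(F,K')=\big(\hom(F,G)-\hom(F,H)\big)^2 .
\end{equation}
Let $p=2n^2$. Let $\bP\in\cG_p$ have variance $2$ on the edges of $K$ and variance $1$ on all other pairs, and define $\bP'$ from $K'$ in the same way. Write $\beta_2$ as $1$ plus the adjacency matrix and expand. For every multigraph $\Gamma$ we get
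\begin{equation}\label{eq:subsets}
t(\Gamma;\beta_2)=p^{-|V(\Gamma)|}\sum_{S\subset E(\Gamma)}\ \prod_F\hom(F,K),
\end{equation}
where $F$ runs over the components of $(V(\Gamma),S)$.

For Gaussian entries, gluings with a thick edge contribute zero. The remaining tight gluings of $r$ polygons are spheres. Their skeletons are connected planar multigraphs of cycle rank $r-1$, where the cycle rank is $|E|-|V|+1$. Every such multigraph with at least one edge occurs for some $m_1,\dots,m_r$.

By \eqref{eq:square} and \eqref{eq:subsets}, every term of $\alpha_{m_1,\dots,m_r}$ is at least the corresponding term of $\alpha'_{m_1,\dots,m_r}$. It follows that the moments of the two profiles agree in all orders up to $r$ if and only if
\begin{equation}\tag{$*_r$}
\begin{gathered}
\hom(F,G)=\hom(F,H)\text{ for all connected planar}\\
\text{multigraphs $F$ of cycle rank less than $r$.}
\end{gathered}
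\end{equation}
Necessity comes from the term $S=E(\Gamma)$. Sufficiency holds because a connected subgraph never has a larger cycle rank. Homomorphism numbers are multiplicative over components and are not changed by repeated edges. So part (1) follows from Theorem \ref{thm:MR}.

For part (2) it is enough to show that $(*_r)$ is decidable, given $G$, $H$ and $r$. A computable bound for $R(2n^2)$ would then contradict Theorem \ref{thm:MR}.

Consider trees with two marked vertices, which may coincide. The \emph{matrix} of such a tree has as its $(x,y)$ entry the number of homomorphisms to $G\sqcup H$ that send the marks to $x$ and $y$. These matrices are exactly those generated from the identity and the adjacency matrix by products and by the operation $Y\mapsto\mathrm{diag}(Y\mathbf 1)$. Applying these operations until the dimension of the span stops growing, we compute a finite list of marked trees whose matrices span all the others.

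Call a connected planar multigraph a \emph{core} if it has at most $3r$ edges and cycle rank less than $r$. Every $F$ in $(*_r)$ is obtained from a core by substituting marked trees for its edges. If $F$ is a tree, take a single edge as the core. Otherwise remove leaves repeatedly and suppress vertices of degree two; this leaves a single loop or a multigraph of minimum degree at least three, which has fewer than $3r$ edges. Conversely, every substitution into a core gives a connected planar multigraph of cycle rank less than $r$.

For a fixed core, $\hom(F,G)-\hom(F,H)$ is multilinear in the matrices of the substituted trees. It therefore suffices to test the finitely many cores with trees from our finite list.
\end{proof}

\subsection{Examples and low orders}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) By Theorem \ref{thm:main}, a reduced profile $\bP'$ with the same moments is quantum isomorphic to $\bP$. Put $d_a=\sum_bw_b\beta_2(a,b)$, and define $d'_{a'}$ in the same way. By Definition \ref{def:qi},
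\[
d_au_{aa'}=\sum_{b,b'}w_b\beta_2(a,b)\,u_{aa'}u_{bb'}
=\sum_{b,b'}w'_{b'}\beta'_2(a',b')\,u_{aa'}u_{bb'}=d'_{a'}u_{aa'} .
\]
So $u_{aa'}=0$ unless $(w_a,d_a)=(w'_{a'},d'_{a'})$. Each column then has a single non-zero entry, which must be $1$. Hence $(u_{aa'})$ is a permutation matrix.

(2) Let $(h_{ij})$ be a Hadamard matrix of order $n=p/4$. Its Hadamard graph has vertices $r_i^{\pm}$ and $s_j^{\pm}$, with $r_i^\sigma$ adjacent to $s_j^\tau$ when $h_{ij}=\sigma\tau$. Any two Hadamard graphs of the same order are quantum isomorphic \cite{CM,Gr}. When $n$ is a large power of $2$, exponentially many of them are pairwise non-isomorphic; see the discussion following \cite[Theorem 4.1]{CM}.

Give the vertices equal weights. Put the first law on the edges and the second on all other pairs. Distinct vertices have distinct neighbourhoods, so these profiles are reduced. They are quantum isomorphic and pairwise non-isomorphic, and Theorem \ref{thm:main} applies.
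\end{proof}

\begin{example}
Let $G$ be a single edge with label $r$. The proof that (i) implies (iv) gives, with $r$ indices on the left,
\[
\alpha_{2,\dots,2}=2^{r-1}\sum_{a,b}w_aw_b\,c_r(a,b).
\]
For one type, Equation \eqref{eq:cq} gives
\[
\alpha_{2,2}=2\beta_4+2\beta_2^2,\qquad \alpha_{2,2,2}=4\beta_6+24\beta_4\beta_2+8\beta_2^3 .
\]
The first terms are the higher order free cumulants $\kappa_{2,2}=2\beta_4$ and $\kappa_{2,2,2}=4\beta_6$ found in \cite{MMPS,MM1}.
\end{example}

\begin{remark}
Finitely many corrections in $1/N$ do not restore classical isomorphism. Take Gaussian entries, and suppose that exactly $Nw_a$ indices have type $a$. For traces of words in independent copies, Equation \eqref{eq:exact} becomes
\[
N^{r-2}k_r(T_1,\dots,T_r)=\sum_gN^{-2\,\mathrm{genus}(g)}\,t_{\bP}(g),
\]
where $g$ runs over the connected gluings by pairs. Neuen and Seppelt \cite{NS} proved that for every $h$ there are non-isomorphic graphs which receive equally many homomorphisms from every graph of genus at most $h$. If we use their adjacency matrices as variances, with equal weights, the normalized cumulants of every order agree up to $O(N^{-2h-2})$.
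\end{remark}

\end{document}
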